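\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mot}{\mathfrak{mot}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\newtheorem{thma}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
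\numberwithin{equation}{section}

\title{Coadjoint orbits and Hamiltonian actions\\
carrying microcanonical ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb classified the coadjoint orbits of finite-dimensional Lie groups on
which $e^{-H_x}$ is integrable for some linear Hamiltonian $H_x$.
We obtain a classification under a much weaker hypothesis: a single energy
surface of $H_x$ has finite non-zero microcanonical measure. This forces
$e^{-H_x}$ or $e^{H_x}$ to be integrable, unless the orbit is the product of
a compact orbit with a cylinder or with a one-sheeted hyperboloid.
It follows that finiteness at one energy implies finiteness at all energies.

For arbitrary Hamiltonian actions, the same hypothesis restricts almost every
orbit crossing the energy level to this list, enlarged by quasi-periodic
cylinders. We also determine which sets occur as geometric temperatures
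of Hamiltonian actions.

\smallskip\noindent
{\bf Keywords:} Hamiltonian action, microcanonical ensemble, Gibbs measure,
admissible Lie algebra, asymptotic cone.\\
MSC: Primary 37J37; Secondary 22E60, 53D20, 82B05.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected real Lie group with Lie algebra $\g$.
We abbreviate the coadjoint action by $g\alpha$ and write
$\cO_\lambda=G\lambda$. A {\it Hamiltonian $G$-space} is a second countable
symplectic $G$-manifold $M$ with an equivariant momentum map
$\Psi\colon M\to\g^*$. Its Liouville measure is denoted by $\lambda_M$, and by
$\mu_\lambda$ if $M=\cO_\lambda$. Every $x\in\g$ defines an energy function
$H_x(m)=\Psi(m)(x)$ on $M$. We also write $H_x(\alpha)=\alpha(x)$ on $\g^*$.

In Souriau's Lie group thermodynamics \cite{So97}, the equilibrium states are
the normalized measures $e^{-H_x}\lambda_M$. The interior of the set of all $x$
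with
\[ Z(x):=\int_M e^{-H_x}\,d\lambda_M<\infty \]
is the {\it geometric temperature} of $M$. For $M=\cO_\lambda$ we call it
$\Omega_\lambda$. Neeb \cite[Thms.~1, 2]{Ne26} proved the following for an orbit
spanning $\g^*$. The function $Z$ is finite somewhere if and only if $\g$ is
admissible and $\lambda\in W_{\min}^\star$ for an admissible positive system of
roots, and then $\{Z<\infty\}=\Omega_\lambda=W_{\max}^\circ$.
Here $\g$ is {\it admissible} if it contains a non-empty open invariant convex
set without affine lines. The cones are recalled in Section~\ref{sec:real}.

The Gibbs state describes a system in a heat bath. An isolated system of energy
$E$ is described by the {\it microcanonical measure}
\[ \sigma_E:=|\lambda_M/dH_x| \quad\text{on the hypersurface}\quad
   \{H_x=E,\ dH_x\neq0\}. \]
We say that $M$ {\it carries a microcanonical ensemble for $(x,E)$} if
$0<\sigma_E(M)<\infty$. For every Borel function $f\geq0$, the coarea formula
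gives
\begin{equation}\label{eq:coarea}
 \int_{\{dH_x\neq0\}}f(H_x)\,d\lambda_M=\int_\R f(E)\,\sigma_E(M)\,dE.
\end{equation}
If $H_x$ is non-constant, a probability density of the form $f(H_x)$ with $f>0$
therefore produces microcanonical ensembles for a set of energies of positive
measure. We shall assume only that one of them exists. This hypothesis involves
no decay at infinity and no lower bound for $H_x$, and convexity arguments for
Laplace transforms are not available.

We call a function $F$ on $\cO_\lambda$ {\it coercive} if
$F(\alpha)\geq\varepsilon\|\alpha\|-C$ for some $\varepsilon,C>0$.
Let $\bar\g:=\g/\cO_\lambda^\perp$, so that $\cO_\lambda$ spans $\bar\g^*$, and let
$\bar x$ be the image of $x$ in $\bar\g$. We say that the pair $(\lambda,x)$ is of
\begin{itemize}
\item {\it Gibbs type} if $H_x$ or $-H_x$ is coercive on $\cO_\lambda$.
 By Corollary~\ref{cor:gibbs}, this is equivalent to $x\in\pm\Omega_\lambda$,
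 so these are the pairs classified by Neeb.
\item {\it hyperboloid type} if $\bar\g=\fsl_2(\R)\oplus\fk$ with $\fk$ compact,
 $\cO_\lambda$ is the product of a one-sheeted hyperboloid with an orbit of $\fk$,
 and the $\fsl_2(\R)$-component of $\bar x$ is elliptic and non-zero.
\item {\it cylinder type} if $\bar\g=(\fb\rtimes\R d)\oplus\fk$ with $\fb$ abelian
 and $\fk$ compact semisimple, $\ad d|_\fb$ is non-zero and semisimple with
 imaginary spectrum, and $\bar x\notin\fb\oplus\fk$. This type is called
 {\it periodic} if $e^{\R\ad d}|_\fb$ is a circle group.
\end{itemize}

\begin{thma}[Microcanonical Classification Theorem]\label{thm:A}
Let $M$ be a homogeneous Hamiltonian $G$-space, so that $\Psi$ is a covering of
an orbit $\cO_\lambda$. For $x\in\g$ with $H_x$ non-constant, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $M$ carries a microcanonical ensemble for $(x,E)$ for one $E\in\R$.
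\item[\rm(b)] $\sigma_E(M)<\infty$ for every $E\in\R$.
\item[\rm(c)] $f(H_x)\lambda_M$ is a probability measure for some Borel
 function $f\geq0$.
\item[\rm(d)] The covering $\Psi$ is finite, and $(\lambda,x)$ is of Gibbs type,
 of hyperboloid type, or of periodic cylinder type.
\end{itemize}
\end{thma}

The case treated in \cite{Ne26} is $M=\cO_\lambda$ with $f$ a multiple of $e^{-E}$.
Theorem~\ref{thm:A} shows that, apart from two explicit families, neither the
microcanonical ensemble nor any other function of the energy leads to new orbits.
We can also dispense with transitivity.

\begin{thma}[General Hamiltonian actions]\label{thm:B}
Let $M$ be any Hamiltonian $G$-space and $x\in\g$.
\begin{itemize}
\item[\rm(a)] Suppose that $\sigma_E(M)<\infty$ for one $E$. Then the following
 holds for almost every $m\in M$: if the restriction of $H_x$ to $\cO_{\Psi(m)}$
 takes the value $E$ at a non-critical point, then $(\Psi(m),x)$ is of Gibbs,
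 hyperboloid or cylinder type.
\item[\rm(b)] Suppose that $f(H_x)$ is integrable for some Borel function $f>0$.
 Then $(\Psi(m),x)$ is of one of these three types for almost every $m$.
 If, moreover, $\Psi(M)$ spans $\g^*$ and the motion algebra $\mot_2(\R)$ of the
 plane is not a quotient of $\g$, then $\g$ is admissible.
\end{itemize}
\end{thma}

Non-periodic cylinders do occur here (Example~\ref{ex:quasi}).
Our last theorem is the converse of Neeb's necessary condition
\cite[Thm.~4.7]{Ne26} for non-transitive actions. While a spanning orbit can only
have the geometric temperature $W_{\max}^\circ$ or $\emptyset$, general actions
realize every set that this condition allows.

\begin{thma}[Realization Theorem]\label{thm:C}
A non-empty open set $\Omega\subseteq\g$ is the geometric temperature of a
connected Hamiltonian $G$-space with $\Psi(M)$ spanning $\g^*$ if and only if
$\g$ is admissible and $\Omega$ is convex, invariant and contained in
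$W_{\max}^\circ$ for some admissible positive system.
\end{thma}

Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from one result on ergodic
invariant measures on $\g^*$. Its proof does not use the structure theory of
admissible Lie algebras, and runs as follows.
\begin{itemize}
\item A non-central abelian ideal moves points along affine subspaces.
 Recurrence forces these to be lines transversal to the energy levels, and this
 leads to the cylinder type.
\item If all abelian ideals are central, an orbit is the product of a vector
 space and an orbit of a semisimple Lie algebra.
\item In the semisimple case, every asymptotic direction of the energy surface
 contributes a fixed amount of measure at each large scale. Hence the surface
 is bounded.
\item If $H_x$ is then unbounded in both directions, the orbit is closed and has
 two ends. This leaves only the hyperboloid.
\end{itemize}

The closest earlier work is \cite{Ne26}. We take from it the use of recurrence
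and of compact stabilizers of finite measures. The cylinders of $\mot_2(\R)$
already appear there as an obstruction to Gibbs states. Gibbs states on special
nilpotent orbits are studied in \cite{BDNP23,NP26}. The alternative between
abelian and Heisenberg ideals is the usual one of the orbit method
\cite{Ki62,Du82}. Lemma~\ref{lem:slice} is an elementary variant of the slice
technique of Rao and Barbasch--Vogan \cite{BV80}, for which see also
\cite[\S2]{Ha12}. Conditions on asymptotic cones like the one in
Proposition~\ref{prop:ss} are familiar from Kobayashi's work on branching laws
\cite{Ko98}. Properness of a component of the momentum map is a standing
assumption in the non-compact Duistermaat--Heckman theory of \cite{PW94,Ne96}.
Here it is derived from the finiteness of a single measure.

The paper is organized as follows. Section~\ref{sec:level} introduces
microcanonical measures for invariant measures on $\g^*$.
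Section~\ref{sec:prod} contains the product decomposition and the finiteness
results for coercive Hamiltonians. Semisimple Lie algebras are treated in
Section~\ref{sec:ss}, and Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Section~\ref{sec:gen}. Section~\ref{sec:real} contains the proof of
Theorem~\ref{thm:C}, and Section~\ref{sec:persp} lists some questions that we
leave open.

\section{Invariant measures and energy surfaces}\label{sec:level}

In this section we set up the measure theoretic tools. The letters $c$ and $C$
denote positive constants whose values may change.

We shall often use the following consequence of the {\it Compactness Theorem}
\cite[Thm.~3.3]{Ne26}: a group of linear maps preserving a finite measure acts on
the span of its support through a relatively compact group. In particular, its
unipotent elements fix the support pointwise, and a coadjoint orbit of finite
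volume is bounded.

\subsection{Level measures}

Write $\phi^y_t=\Ad^*(\exp ty)$. Then
\begin{equation}\label{eq:der}
 \tfrac{d}{dt}H_x(\phi^y_t\alpha)=H_{[x,y]}(\phi^y_t\alpha).
\end{equation}
For fixed $x$ and $E$ we put
\[ \Sigma_y:=\{H_x=E,\ H_{[x,y]}\neq0\}\subseteq\g^*,\qquad
   \Sigma:=\bigcup_{y\in\g}\Sigma_y,\qquad X:=G\Sigma. \]
Thus $X$ is the union of the orbits on which $H_x$ takes the value $E$ at a
non-critical point. By \eqref{eq:der}, the maps
\[ \Theta_y\colon\R\times\Sigma_y\to\g^*,\qquad(t,\beta)\mapsto\phi^y_t\beta, \]
are local diffeomorphisms, so that $X$ is open. A {\it box} is a set
$\Theta_y((-\delta,\delta)\times S)$, where $S\subseteq\Sigma_y$ is open and
relatively compact, $\Theta_y$ is injective on $(-\delta,\delta)\times S$, and
$H_{[x,y]}$ has no zero on the image.

\begin{lem}\label{lem:level}
For every invariant Radon measure $\mu$ on $X$, there is a unique Radon measure
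$\sigma=\sigma(\mu)$ on $\Sigma$ with
\begin{equation}\label{eq:box}
 \Theta_y^*\mu=dt\otimes|H_{[x,y]}|\,\sigma\qquad\text{for all }y\in\g.
\end{equation}
It has the following properties:
\begin{itemize}
\item[\rm(a)] $\sigma$ is invariant under $\phi^y_t$ whenever $[x,y]=0$.
\item[\rm(b)] An invariant Borel subset of $X$ is $\mu$-null if and only if it
 is $\sigma$-null.
\item[\rm(c)] If $\mu=\int\mu_\omega\,d\nu(\omega)$ with invariant Radon measures
 $\mu_\omega$, then $\sigma(\mu)=\int\sigma(\mu_\omega)\,d\nu(\omega)$.
\item[\rm(d)] If $M$ is a Hamiltonian $G$-space with $\sigma_E(M)<\infty$, then
 $\mu=\Psi_*\lambda_M$ is a Radon measure on $X$, and
 $\sigma(\mu)=(\Psi_*\sigma_E)|_\Sigma$ is finite.
\end{itemize}
\end{lem}

\begin{proof}
The Radon measure $\Theta_y^*\mu$ is invariant under translations in $t$. Hence
\eqref{eq:box} defines a measure $\sigma$ on $\Sigma_y$. For a continuous function
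$F$ with compact support in a box, a change of variables gives
\begin{equation}\label{eq:lim}
 \int F\,d\sigma=\lim_{\varepsilon\to0}\frac1{2\varepsilon}
   \int_{\{|H_x-E|<\varepsilon\}}F\,d\mu.
\end{equation}
The right hand side does not involve $y$, so the local definitions agree, and (a)
follows. Countably many translates of boxes cover $X$, so (b) and (c) follow from
\eqref{eq:box}.

For (d), equivariance identifies the inverse image of a box with
$(-\delta,\delta)\times\Psi^{-1}(S)$. In these coordinates
$\lambda_M=dt\otimes|H_{[x,y]}|\sigma_E$. Since $H_{[x,y]}$ is bounded on $S$,
boxes have finite $\mu$-measure, and \eqref{eq:box} holds for $\Psi_*\sigma_E$.
\end{proof}

\subsection{Ergodic measures}

The ideal $\cO_\alpha^\perp$ is the common kernel of the functionals
$\alpha\circ\ad y_1\cdots\ad y_k$, $k\geq0$, so it depends semialgebraically on
$\alpha$. By the Tarski--Seidenberg Theorem, the sets of all $\alpha$ for which
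$(\alpha,x)$ is of hyperboloid or of cylinder type are semialgebraic. The
corresponding set for the Gibbs type is a countable union of closed sets.
In particular, all three are Borel sets.

\begin{lem}\label{lem:erg}
Let $\mu\neq0$ be an ergodic invariant Radon measure on $X$. Then
$\cO_\alpha^\perp$ is almost everywhere equal to a fixed ideal. If this ideal is
zero, then $\mu(\{H_y=0\})=0$ for all $y\neq0$, $\dim\fz(\g)\leq1$, and
$\alpha|_{\fz(\g)}$ is almost everywhere equal to a fixed injective functional.
\end{lem}

\begin{proof}
The maps $\alpha\mapsto\cO_\alpha^\perp$ and $\alpha\mapsto\alpha|_{\fz(\g)}$ are
Borel and invariant, hence almost everywhere constant. The kernel of
$\alpha|_{\fz(\g)}$ lies in $\cO_\alpha^\perp$. If $\cO_\alpha$ spans $\g^*$ and
$y\neq0$, then $g\mapsto H_y(g\alpha)$ is analytic and non-zero, so its zeros form
a Haar null set. Fubini's Theorem and the invariance of $\mu$ give
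$\mu(\{H_y=0\})=0$.
\end{proof}

\subsection{Hyperboloids and cylinders}

\begin{lem}\label{lem:exc}
If $(\lambda,x)$ is of hyperboloid or cylinder type, then $\sigma_E(\cO_\lambda)$ is
positive and independent of $E$. It is infinite exactly in the non-periodic
cylinder case.
\end{lem}

\begin{proof}
Choose a non-zero elliptic element of $\fsl_2(\R)$. Let $u$ be its Hamiltonian and
$\theta$ the angle of the rotations it generates. On every two-dimensional orbit of
$\fsl_2(\R)$, the Liouville measure is a multiple of $du\,d\theta$. On a one-sheeted
hyperboloid, $u$ ranges over $\R$.

For the cylinder type, $\lambda|_\fb$ is not fixed by $d$, because $\cO_\lambda$ spans
$\bar\g^*$. The group $\exp\fb$ translates the coordinate $u=\alpha(d)$ and fixes
$\alpha|_\fb$. Hence the orbit of $\fb\rtimes\R d$ is $\R\times\gamma$, where
$\gamma(\theta)=\phi^d_\theta\lambda|_\fb$, and its invariant measure is
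$du\,d\theta$. As $\gamma$ spans $\fb^*$, this curve is periodic if and only if
$e^{\R\ad d}|_\fb$ is a circle group.

In both cases, $H_x$ is the sum of a non-zero multiple of $u$ and a function of
$\theta$ and of the compact factor. So $\sigma_E(\cO_\lambda)$ is a constant times
the length of the range of $\theta$.
\end{proof}

\section{Product decompositions and coercive Hamiltonians}\label{sec:prod}

This section supplies the sufficiency part of Theorem~\ref{thm:A} for the Gibbs
type. For a semisimple Lie algebra $\fs$, we identify $\fs^*$ with $\fs$ by the
Killing form $\kappa$.

\begin{lem}\label{lem:prod}
Suppose that $\dim\fz(\g)\leq1$ and that every abelian ideal of $\g$ is central.
Then every orbit $\cO$ whose elements are injective on $\fz(\g)$ is locally closed.
Moreover, there are a Levi complement $\fs$, an orbit $\cO_\fs\subseteq\fs^*$ with
Liouville measure $\mu_\fs$, a vector space $W$ of even dimension, and a
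diffeomorphism $W\times\cO_\fs\to\cO$, $(w,\beta)\mapsto\alpha$, such that:
\begin{itemize}
\item[\rm(a)] The Liouville measure of $\cO$ is a multiple of $dw\otimes\mu_\fs$.
\item[\rm(b)] $H_y=q_y(w)+\beta(y_\fs)$, where $q_y$ is a polynomial of degree
 $\leq2$ and $y_\fs$ is the $\fs$-component of $y$.
\item[\rm(c)] $\|\alpha\|\leq C(1+\|w\|^2+\|\beta\|)$ and
 $\|w\|+\|\beta\|\leq C(1+\|\alpha\|)^2$.
\item[\rm(d)] If $W=\{0\}$, then $\g$ is reductive.
\end{itemize}
\end{lem}

\begin{proof}
Let $\fn$ be the maximal nilpotent ideal. Its center is an abelian ideal of $\g$,
hence equal to $\fz:=\fz(\g)$. If $\fn$ had nilpotency class $k\geq3$, then the
term $C^{k-1}\fn$ of the lower central series would be an abelian non-central
ideal. So either $\fn=\fz$, or $\fn$ is a Heisenberg algebra with center $\fz$.
In the first case $\g$ is reductive, since $[\g,\operatorname{rad}\g]\subseteq\fn$,
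and we take $W=\{0\}$.

In the second case, choose $z\in\fz$ with $H_z=1$ on $\cO$. Write $\fn=\R z\oplus V$
and $[v,v']=\omega(v,v')z$, so that $\omega$ is a symplectic form on $V$.
The non-degeneracy of $\omega$ gives $\g=V\oplus\fl$ for the subalgebra
$\fl=\{y:[y,V]\subseteq V\}$. Identify $\fl^*$ with $V^\perp$. For $v\in V$ and
$\eta\in\fl^*$ with $\eta(z)=1$, put $\Phi(v,\eta)=\Ad^*(\exp v)\eta$. Then
\begin{equation}\label{eq:Phi}
 \Phi(v,\eta)(v'+y)=\eta(y)-\omega(v,v')+\tfrac12\omega(v,[v,y])
 \qquad(v'\in V,\ y\in\fl).
\end{equation}
Hence $\Phi$ is a bijection onto $\{H_z=1\}$, and $\Phi$ and $\Phi^{-1}$ are
polynomial of degree $\leq2$. In these coordinates, $\exp V$ acts by translations
of $v$, and $L=\langle\exp\fl\rangle$ acts diagonally, preserving $\omega$.
So the $G$-orbits are the sets $\Phi(V\times L\eta)$.

As $\fl/\fz\cong\g/\fn$ is reductive, the radical $\fr$ of $\fl$ satisfies
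$[\fl,\fr]\subseteq\fz$. A Levi complement $\fs$ of $\fl$ therefore centralizes
$\fr$. It follows that $L\eta=V'\times\cO_\fs$, where $V'\subseteq\fr^*$ is an
affine subspace of even dimension on which $L$ acts by translations.
Fix an origin in $V'$ and put $W=V\times V'$. The measure $dw\otimes\mu_\fs$ is
$G$-invariant, which proves (a), and (b) and (c) follow from \eqref{eq:Phi}.
Orbits of semisimple Lie algebras are locally closed, so $\cO$ is too.
\end{proof}

Let $\cO=G\lambda$ be an adjoint orbit in a semisimple Lie algebra, and let
$\lambda=\lambda_s+\lambda_n$ be the Jordan decomposition. We recall three standard
facts. The orbit $G\lambda_s$ is closed. We have $\lambda_s+t\lambda_n\in\cO$ for
$t>0$, by the Jacobson--Morozov Theorem in the centralizer of $\lambda_s$. Finally,
$\alpha\mapsto\alpha_s$ is the restriction of a polynomial map to $\overline\cO$,
because the characteristic polynomial of $\ad\alpha$ is constant there.

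We claim no novelty for the next lemma, but include a short proof.

\begin{lem}\label{lem:temp}
For every adjoint orbit in a semisimple Lie algebra, there is an $N$ with
$\mu_\lambda(\{\|\alpha\|\leq R\})\leq CR^N$ for $R\geq1$.
\end{lem}

\begin{proof}
Let $G$ be the adjoint group. By the theorem of Deligne and Rao \cite{Rao72},
bounded sets have finite $\mu_\lambda$-measure. Let $B$ be an open ball around
$\lambda_s$. For $\alpha\in\overline\cO$, we have
$\alpha_s\in G\lambda_s\cap\overline{G\alpha}$, so the sets $gB$ cover
$\overline\cO$. Let $r(R)$ be the infimum of all $r$ for which the sets $gB$ with
$\|g\|\leq r$ cover $\overline\cO\cap\{\|\alpha\|\leq R\}$. This function is finite
by compactness. It is semialgebraic, hence of polynomial growth
\cite[Prop.~2.6.1]{BCR98}.

The Haar measure of $\{\|g\|\leq r\}$ grows polynomially in $r$. So this set is
covered by polynomially many left translates of a compact identity neighborhood
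$B_0$. Since $\mu_\lambda(gB_0B)=\mu_\lambda(B_0B)<\infty$, the assertion follows.
\end{proof}

\begin{prop}\label{prop:coer}
If $H_x$ is coercive on $\cO_\lambda$, then $x\in\Omega_\lambda$ and
$\sigma_E(\cO_\lambda)<\infty$ for every $E$.
\end{prop}

\begin{proof}
We may assume that $\cO_\lambda$ spans $\g^*$. If $a$ lies in an abelian ideal, then
$(\ad a)^2=0$ and
\begin{equation}\label{eq:line}
 \phi^a_t\alpha=\alpha-t\,\alpha\circ\ad a.
\end{equation}
By coercivity, $\cO_\lambda$ contains no affine line, so $a$ is central.
Lemmas~\ref{lem:prod} and~\ref{lem:temp} now show that $\mu_\lambda$ has polynomial
growth. As $H_y$ is coercive for $y$ near $x$, we get $x\in\Omega_\lambda$.

For the second assertion we may assume that $H_x$ is non-constant.
By \eqref{eq:lim}, it suffices to show that $e^{-t}(H_x)_*\mu_\lambda$ has a bounded
density. Decompose $\cO_\lambda$ as the product of $W$ and of orbits of simple ideals
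of $\fs$. Then $H_x$ is a sum of functions $F$, one on each factor, and our measure
is the convolution of the corresponding finite measures $e^{-t}F_*\vol$.
So it is enough to treat one factor on which $F$ is non-constant.

\step{The factor $W$.} Since $e^{-F}$ is integrable, $F$ has a positive definite
quadratic part. If $\dim W=2n$, the density of $F_*\vol$ is $c(t-\min F)^{n-1}$
for $t>\min F$.

\step{A compact orbit.} Near a critical point, the equivariant Darboux Theorem
gives $F=\text{const}+\sum a_j|z_j|^2$ with some $a_j\neq0$. Integrating over this
$z_j$ first, we see that a polydisc contributes a bounded density. The same is
clear near regular points, and finitely many such sets cover the orbit.

\step{A non-compact orbit of a simple ideal.} Let $F=H_y$. The finite measure
$e^{-F}\vol$ is invariant under the centralizer of $y$, which is therefore compactly
embedded. Hence $y$ lies in a compactly embedded Cartan subalgebra and no
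non-compact root vanishes on it. Such a root gives a subalgebra
$\fc\cong\fsl_2(\R)$ and a decomposition $y=y'+y''$, with $0\neq y'\in\fc$ elliptic
and $[y'',\fc]=0$.

The image of the Liouville measure under $\beta\mapsto(\beta|_\fc,\beta(y''))$ is a
Radon measure on $\fc^*\times\R$, invariant under $\exp\fc$. Since $F$ is bounded
below, $\beta|_\fc$ lies in the closed half of the solid light cone on which
$H_{y'}\geq0$, and it is non-zero almost everywhere. The image measure therefore
disintegrates into the invariant measures $du\,d\theta$ of hyperboloid sheets and
half cones. So $F_*\vol$ is an integral of measures $1_{[a,\infty)}\,dt$, and it has
a non-decreasing density $D$. Thus
$e^{-t}D(t)\leq\int_t^\infty e^{-s}D(s)\,ds\leq C$.
\end{proof}

\section{Semisimple Lie algebras}\label{sec:ss}

In this section $\g$ is semisimple, $G$ is its adjoint group, and $\cO=G\lambda$ is
an orbit spanning $\g$, with Liouville measure $\mu$. The {\it asymptotic cone}
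\[ AC(\cO):=\{\lim t_j\alpha_j: t_j\to0^+,\ \alpha_j\in\cO\} \]
is invariant. It consists of nilpotent elements, because the characteristic
polynomial of $\ad\alpha$ is constant on $\cO$. For an $\fsl_2$-triple $(e,h,f)$,
we write $\g_j$ for the eigenspaces of $\ad h$ and $\g^f$ for the centralizer
of $f$.

\subsection{The centralizer of the Hamiltonian}

\begin{lem}\label{lem:cent}
If $\cO$ carries a microcanonical ensemble for $(x,E)$, then $x$ commutes with no
non-zero nilpotent element.
\end{lem}

\begin{proof}
The hypersurface $Y=\Sigma\cap\cO$ of $\cO$ is non-empty. Let $V$ be its linear span.
Suppose that $e\neq0$ is nilpotent with $[x,e]=0$, and complete it to a triple
$(e,h,f)$. The flows of $x$ and $e$ preserve $\sigma_E$. By the Compactness Theorem,
$[e,V]=0$, and $V$ carries a positive definite quadratic form $N$ invariant under
$e^{\R\ad x}$.

For $\alpha\in Y$, we have $H_h(\alpha)=\kappa([\alpha,e],f)=0$. So $H_h$ vanishes on
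$Y$, and $dH_h$ is a multiple of $dH_x$ on $T_\alpha\cO$. Passing to Hamiltonian
vector fields, we get $[h,\alpha]\in\R[x,\alpha]$ for $\alpha\in Y$. Hence, for small
$t$, the curve $e^{t\ad h}\alpha$ stays in $Y$ and $N$ is constant on it.
By analyticity, it stays in $V$, with $N$ constant, for all $t$. Since $\ad h$ is
diagonalizable over $\R$, a bounded trajectory is constant. Thus $Y\subseteq\g_0$.

Fix $\alpha\in Y$. Then $T_\alpha\cO=\bigoplus_j[\g_j,\alpha]$ with
$[\g_j,\alpha]\subseteq\g_j$, and the hyperplane $T_\alpha Y$ lies in $\g_0$.
Therefore $\sum_{j\neq0}\dim[\g_j,\alpha]\leq1$. On the other hand,
$\dim[\g_j,\alpha]=\dim[\g_{-j},\alpha]$, because both numbers equal the rank of
$\kappa(\alpha,[\cdot,\cdot])$ on $\g_j\times\g_{-j}$. So $\alpha$ commutes with all
$\g_j$, $j\neq0$. The subalgebra generated by these spaces is a non-zero ideal, on
which $\kappa(\alpha,\cdot)$ must then vanish. This is impossible, since $\cO$
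spans $\g$.
\end{proof}

\subsection{Volume in an asymptotic direction}

\begin{lem}\label{lem:slice}
Let $0\neq e\in AC(\cO)$ and $\dim Ge=2\ell$. For every neighborhood $U$ of $e$,
there is a $c>0$ with $\mu(RU)\geq cR^\ell$ for all large $R$.
\end{lem}

\begin{proof}
Choose a triple $(e,h,f)$. Let $S=e+\g^f$, and let $\pi\colon\g\to\g/\g^f$ be the
quotient map. We have $\g=[\g,e]\oplus\g^f$ and
$\g^f\subseteq\bigoplus_{j\leq0}\g_j$. Both the dimension of $\g/\g^f$ and the trace
of $\ad h$ on it equal $2\ell$. Put
\[ A_R=e^{\frac12(\log R)\ad h}\in G,\qquad\rho_R=R^{-1}A_R. \]
Then $\rho_R$ preserves $S$, contracts it to $e$ as $R\to\infty$, and has determinant
$R^{-\ell}$ on $\g/\g^f$.

The set $GS$ is a neighborhood of $e$ and is stable under positive dilations.
As $e\in AC(\cO)$, there is a point $\alpha_0\in\cO\cap S$. The relation
$[\g,\alpha]+\g^f=\g$ holds near $e$ and is preserved by $\rho_R$, so it holds at
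$\alpha_0$. Thus $\pi|_\cO$ is a submersion at $\alpha_0$. Fix a compact neighborhood
$Q$ of $\alpha_0$ in $\cO$, and let $D_\delta$ be the ball of radius $\delta$ around
$\pi(e)$. Then
\[ \mu(Q_\delta)\geq c\vol(D_\delta)\quad\text{for }
   Q_\delta:=Q\cap\pi^{-1}(D_\delta)\text{ and small }\delta. \]

The map $g\mapsto\pi(g^{-1}e)$ is a submersion at the identity. After shrinking $U$,
we therefore find a compact identity neighborhood $B\subseteq G$ with
\begin{equation}\label{eq:subm}
 \vol\{g\in B:\pi(g^{-1}\beta)\in D\}\leq C\vol(D)
\end{equation}
for all $\beta\in U$ and all Borel sets $D$. We may also assume that $BU_0\subseteq U$
for an open neighborhood $U_0$ of $e$.

For large $R$, we have $\rho_R(Q\cap S)\subseteq U_0$. By compactness,
$\rho_RQ_\delta\subseteq U_0$ for sufficiently small $\delta$, depending on $R$.
Then $BA_RQ_\delta\subseteq RU$. If $g^{-1}\alpha\in A_RQ_\delta$, then
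$\pi(g^{-1}\alpha/R)\in\rho_RD_\delta$. Invariance of $\mu$, Fubini's Theorem and
\eqref{eq:subm} now give
\begin{align*}
 \vol(B)\,\mu(Q_\delta)&=\int_B\mu(gA_RQ_\delta)\,dg
   =\int_{RU}\vol\{g\in B:g^{-1}\alpha\in A_RQ_\delta\}\,d\mu(\alpha)\\
  &\leq CR^{-\ell}\vol(D_\delta)\,\mu(RU).
\end{align*}
The constants do not depend on $R$ or $\delta$, and the lemma follows.
\end{proof}

\subsection{The classification in the semisimple case}

\begin{prop}\label{prop:ss}
If $\cO$ carries a microcanonical ensemble for $(x,E)$, then $H_x$ has no zero on
$AC(\cO)\setminus\{0\}$, and $(\lambda,x)$ is of Gibbs or hyperboloid type.
\end{prop}

\begin{proof}
{\bf Step 1: The asymptotic cone.}
Suppose that $0\neq e\in AC(\cO)$ and $H_x(e)=0$. By Lemma~\ref{lem:cent},
$[x,e]\neq0$, so $H_{[x,y]}(e)\neq0$ for some $y$. Choose neighborhoods
$U_0\subseteq U_1$ of $e$ and $\delta,\eta>0$ such that
\begin{itemize}
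\item $U_1$ is compact, $0\notin U_1$, and $|H_{[x,y]}|\geq\eta$ on $U_1$;
\item $\phi^y_tU_0\subseteq U_1$ for $|t|\leq\delta$, and $|H_x|<\eta\delta/2$ on $U_0$.
\end{itemize}
Let $R$ be so large that $|E|/R<\eta\delta/2$. By \eqref{eq:der}, each point of $RU_0$
reaches the level $H_x=E$ within time $\pm\delta$, at a point of $RU_1$. So
\[ RU_0\subseteq\Theta_y\big([-\delta,\delta]\times(\Sigma_y\cap RU_1)\big). \]
Since $\ell\geq1$, Lemma~\ref{lem:slice} and \eqref{eq:box} yield
\[ cR\leq\mu(RU_0)\leq2\delta\int_{RU_1}|H_{[x,y]}|\,d\sigma_E
   \leq CR\,\sigma_E(RU_1). \]
Hence $\sigma_E(RU_1)\geq c/C$ for all large $R$. Infinitely many of the sets $RU_1$
are pairwise disjoint, contradicting $\sigma_E(\cO)<\infty$.

This proves the first assertion. By compactness of the unit sphere, it implies
\begin{equation}\label{eq:proper}
 |H_x(\alpha)|\geq\varepsilon\|\alpha\|-C\qquad(\alpha\in\cO).
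\end{equation}
So $(\lambda,x)$ is of Gibbs type whenever $H_x$ is bounded above or below.

\step{Step 2: The case $\lambda_n\neq0$.}
We have $\lambda_n=\lim_{t\to\infty}t^{-1}(\lambda_s+t\lambda_n)\in AC(\cO)$. Thus $H_x$
has no zero on the connected set $G\lambda_n$. Replacing $x$ by $-x$ if necessary,
we assume that it is negative there. If $H_x(g\lambda_s)>0$, then there is a $t>0$
for which $H_x$ vanishes at $g(\lambda_s+t\lambda_n)\in\cO$. By \eqref{eq:proper},
these points form a bounded set, and hence so do their semisimple parts $g\lambda_s$.
Therefore $H_x$ is bounded above on $G\lambda_s$. As
$H_x(g\lambda)\leq H_x(g\lambda_s)$, it is bounded above on $\cO$.

\step{Step 3: The case $\lambda_n=0$.}
Now $\cO$ is closed. Choose a Cartan decomposition $\g=\fk\oplus\fp$ for which the
components $\lambda_\fk$ and $\lambda_\fp$ commute. The stabilizer $L$ of $\lambda$ is
then stable under the Cartan involution. By Mostow's fibration
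(\cite{Mo55}, \cite[Lemma~2.7]{Ko89}), $\cO\cong G/L$ is a vector bundle over the
compact connected manifold $K/(K\cap L)$, of rank
\[ r=\dim\fp-\dim\big(\fp\cap\ker\ad\lambda_\fk\cap\ker\ad\lambda_\fp\big). \]
If $r=0$, then $\cO$ is compact. If $r\geq2$, the complement of every closed disc
bundle is connected. The zero set of $H_x$ is compact by \eqref{eq:proper}, so $H_x$
has constant sign outside a compact set. In both cases the pair is of Gibbs type.

Let $r=1$. The skew-symmetric map $\ad\lambda_\fk|_\fp$ has even rank, hence vanishes.
So $\lambda_\fk$ lies in the sum of the compact simple ideals. The rank of
$\ad\lambda_\fp|_\fp$ is then $1$. This rank is the number of positive eigenvalues of
$\ad\lambda_\fp$, counted with multiplicity. Since $\cO$ spans $\g$, every non-compact
simple ideal contributes at least one such eigenvalue. Hence there is exactly one
non-compact simple ideal, and the eigenspaces $\g_\pm$ for the two non-zero
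eigenvalues are lines. The space $\g_-+[\g_-,\g_+]+\g_+$ is an ideal of dimension at
most $3$, so the non-compact simple ideal is $\fsl_2(\R)$.

The component of $\lambda$ in this ideal is non-zero and hyperbolic, so its orbit is
a one-sheeted hyperboloid. The asymptotic cone is the whole light cone. By Step~1,
the $\fsl_2(\R)$-component of $x$ is non-zero and elliptic.
\end{proof}

\section{The general case}\label{sec:gen}

We now return to an arbitrary Lie algebra $\g$.

\subsection{Ergodic measures with finite level measure}

\begin{prop}\label{prop:erg}
Let $\mu\neq0$ be an ergodic invariant Radon measure on $X$ for which
$\sigma=\sigma(\mu)$ is finite. Then $(\alpha,x)$ is of Gibbs, hyperboloid or
cylinder type for $\mu$-almost every $\alpha$.
\end{prop}

\begin{proof}
After factoring out the ideal from Lemma~\ref{lem:erg}, we may assume that almost
every orbit spans $\g^*$. By Lemma~\ref{lem:level}(b), $\sigma\neq0$.
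In Steps 1--4 we assume that $\g$ has a non-central abelian ideal $\fa$.
The opposite case is treated in Steps 5 and 6.

\step{Step 1: $(H_x)_*\mu$ is a multiple of Lebesgue measure.}
Suppose that $[x,\fa]=0$. Then the unipotent group $\Ad^*(\exp\fa)$ preserves
$\sigma$, hence fixes its support. So $\sigma$ is concentrated on the proper invariant
subspace $[\fa,\g]^\perp$. This subspace is $\mu$-null by Lemma~\ref{lem:erg}, hence
$\sigma$-null, a contradiction.

We may therefore choose $a\in\fa$ with $b:=[x,a]\neq0$. The set $U=\{H_b\neq0\}$ is
conull. By \eqref{eq:line}, the flow of $a$ preserves $\alpha|_\fa$ and satisfies
$H_x(\phi^a_t\alpha)=H_x(\alpha)+tH_b(\alpha)$. Thus
$\Theta_a\colon\R\times\Sigma_a\to U$ is a diffeomorphism. Replacing $t$ by the
coordinate $s=H_x$, we obtain from \eqref{eq:box}
\begin{equation}\label{eq:split}
 \mu=ds\otimes\sigma|_{\Sigma_a}.
\end{equation}
In particular, the sets $\{|H_x|\leq k\}$ have finite positive measure for $k>0$.

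\step{Step 2: The orbits of $\exp\fa$ are lines.}
For $a'\in\fa$ and $\alpha\in U$, put $\tau(\alpha)=-\alpha([x,a'])/\alpha(b)$. This
number depends only on $\alpha|_\fa$. Define
\[ T\alpha:=\phi^a_{\tau(\alpha)}\phi^{a'}_1\alpha
   =\alpha-\alpha\circ\ad\big(a'+\tau(\alpha)a\big). \]
The map $\alpha\mapsto\phi^a_{\tau(\alpha)}\alpha$ translates each line in
\eqref{eq:split}, so $T$ preserves $\mu$. It also preserves $H_x$ and $\alpha|_\fa$.
As $T\alpha-\alpha$ depends only on $\alpha|_\fa$, we have
$T^n\alpha=\alpha+n(T\alpha-\alpha)$. Poincar\'e recurrence on the sets
$\{|H_x|\leq k\}$ gives $T\alpha=\alpha$ almost everywhere. Letting $a'$ run through a
basis of $\fa$, we find for almost every $\alpha$ that
\[ \alpha([y,a'])=\frac{\alpha([y,a])}{\alpha(b)}\,\alpha([x,a'])
   \qquad(y\in\g,\ a'\in\fa). \]
For the action of $\g$ on $\fa^*$ and $\beta=\alpha|_\fa$, this says that
$\g\cdot\beta=\R\,x\cdot\beta\neq\{0\}$.

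\step{Step 3: The centralizer $\g_1$ of $\fa$ has codimension one.}
The image of $\mu|_{\{|H_x|\leq1\}}$ in $\fa^*$ is finite and invariant under
$\exp\R x$. Its support spans $\fa^*$ by Lemma~\ref{lem:erg}. Hence $\exp\R x$
preserves a positive definite quadratic form $N$ on $\fa^*$. By Step~2, the derivative
of $\alpha\mapsto N(\alpha|_\fa)$ along every $y\in\g$ vanishes almost everywhere.
So it vanishes on the invariant set $\operatorname{supp}\mu$.

For almost every $\alpha$, the orbit $G\beta\subseteq\fa^*$ of $\beta=\alpha|_\fa$ is
therefore bounded, one-dimensional and spanning. It follows that $G$ acts on $\fa^*$
through a relatively compact group, so that $\g/\g_1$ is a compact Lie algebra.
The stabilizer of $\beta$ in $\g/\g_1$ has codimension one. In a compact Lie algebra,
such a subalgebra is an ideal, since it acts trivially on the orthogonal line.
So the stabilizer annihilates all of $G\beta$, and is zero. Thus $\g_1$ is an ideal of
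codimension one, and $x\notin\g_1$.

\step{Step 4: The cylinder type.}
Identify $\g^*$ with $\R\times\g_1^*$ by $\alpha\mapsto(\alpha(x),\alpha|_{\g_1})$.
As $[a,\g_1]=0$, the flow of $a$ changes only the first coordinate. So
\eqref{eq:split} reads $\mu=ds\otimes\mu_1$ with a finite measure $\mu_1$ on $\g_1^*$,
whose support spans $\g_1^*$. Since $[\g,\g]\subseteq\g_1$, each $g\in G$ acts in the
form $(s,\eta)\mapsto(s+\ell_g(\eta),g\eta)$. Hence $\mu_1$ is $G$-invariant, and
$\Ad(G)|_{\g_1}$ is relatively compact.

In particular, $\g_1=\fb\oplus\fk$, where $\fb=\fz(\g_1)\supseteq\fa$ and
$\fk=[\g_1,\g_1]$ is compact semisimple. Both are ideals of $\g$. Derivations of $\fk$
are inner, so $x=d+x_\fk$ with $x_\fk\in\fk$ and $[d,\fk]=0$. Then
$\g=(\fb\rtimes\R d)\oplus\fk$, and $\ad d|_\fb=\ad x|_\fb$ is non-zero and semisimple
with imaginary spectrum. So $(\alpha,x)$ is of cylinder type whenever $\cO_\alpha$
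spans $\g^*$.

\step{Step 5: Reduction to one orbit.}
From now on all abelian ideals are central. By Lemmas~\ref{lem:erg}
and~\ref{lem:prod}, $\mu$ is concentrated on an invariant affine subspace in which all
orbits are locally closed. Such orbits are determined by their closures, so they are
separated by countably many invariant open sets. By ergodicity, $\mu$ is concentrated
on a single orbit $\cO_\lambda\cong W\times\cO_\fs$, and it is a multiple of
$\mu_\lambda$. Hence $0<\sigma_E(\cO_\lambda)<\infty$.

If $W=\{0\}$, then $\g$ is reductive and Proposition~\ref{prop:ss} completes the
proof. So let $\dim W=2n>0$, and write $H_x=q(w)+F(\beta)$.

\step{Step 6: The factor $W$ forces the Gibbs type.}
Suppose that $v\neq0$ lies in the kernel of the Hessian of $q$, so that $\partial_vq$
is constant. If $\partial_vq=0$, then $\sigma_E$ is invariant under translation by
$\R v$. Otherwise, $\sigma_E$ corresponds to a multiple of the product measure on
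$(W/\R v)\times\cO_\fs$, where $\dim W/\R v\geq1$. In both cases it is infinite.
So the Hessian is non-degenerate.

Let $D_q(t)$ be the total microcanonical measure of $q$ at the level $t$. Restricting
$\sigma_E$ to $\{dq\neq0\}$, we get
\begin{equation}\label{eq:conv}
 \sigma_E(\cO_\lambda)\geq c\int_{\cO_\fs}D_q(E-F(\beta))\,d\mu_\fs(\beta).
\end{equation}
If the Hessian is indefinite, then $q=w_1w_2+q'(w_3,\dots,w_{2n})$ in suitable affine
coordinates. Then $D_q\equiv\infty$, because $\int_\R dw_1/|w_1|=\infty$. So the
Hessian is definite. Replacing $(x,E)$ by $(-x,-E)$ if necessary, we assume that it
is positive. Then $D_q(t)=c(t-q_0)^{n-1}$ for $t>q_0:=\min q$.

The level $E$ contains a regular point, so $H_x$ takes values below $E$. We can thus
choose $E'$ with $\inf F<E'<E-q_0$. By \eqref{eq:conv},
\begin{equation}\label{eq:sub}
 0<\mu_\fs(\{F<E'\})<\infty.
\end{equation}
We claim that $F$ is coercive. If $F$ is constant, then $\cO_\fs$ has finite volume and
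is bounded, which proves the claim. Otherwise $dF\neq0$ almost everywhere, and
\eqref{eq:coarea} and \eqref{eq:sub} give a microcanonical ensemble on $\cO_\fs$.
Apply Proposition~\ref{prop:ss} to $\fs/\cO_\fs^\perp$. The hyperboloid type is
excluded by \eqref{eq:sub} and Lemma~\ref{lem:exc}. If $-F$ is coercive, then
$\{F\geq E'\}$ is bounded and has finite volume. By \eqref{eq:sub}, $\cO_\fs$ then has
finite volume and is again bounded. This proves the claim.

Consequently $H_x\geq\varepsilon(\|w\|^2+\|\beta\|)-C$, and $H_x$ is coercive by
Lemma~\ref{lem:prod}(c).
\end{proof}

\subsection{Transitive actions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $H_x$ is analytic and non-constant, its critical set is a null set. So
\eqref{eq:coarea} shows that (c) implies (a). If (b) holds, then for some $k$ there is
a bounded set of energies of positive measure on which $0<\sigma_E(M)\leq k$.
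A multiple of its indicator function satisfies (c).

Assume (a). Since $\sigma_E(M)=\deg(\Psi)\,\sigma_E(\cO_\lambda)$, the covering is finite
and $0<\sigma_E(\cO_\lambda)<\infty$. By Lemma~\ref{lem:level}(d),
Proposition~\ref{prop:erg} applies to the ergodic measure $\mu_\lambda$.
Lemma~\ref{lem:exc} excludes the non-periodic cylinder type, and (d) follows.
Finally, (d) implies (b) by Lemma~\ref{lem:exc} and Proposition~\ref{prop:coer}.
\end{proof}

We obtain an independent proof of a root-free form of Neeb's Classification and
Domain Theorems.

\begin{cor}\label{cor:gibbs}
For $\lambda\in\g^*$ and $x\in\g$, the following are equivalent: $e^{-H_x}$ is
$\mu_\lambda$-integrable; $H_x$ is coercive on $\cO_\lambda$; $x\in\Omega_\lambda$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:coer}, it remains to show that integrability implies
coercivity. If $H_x$ is constant, the orbit has finite volume, so it is bounded and
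$H_x$ is coercive. Otherwise Theorem~\ref{thm:A} applies, and Lemma~\ref{lem:exc} shows
that $(\lambda,x)$ is of Gibbs type. If $-H_x$ is coercive, then $e^{H_x}$ is integrable
as well. So the volume is finite and the orbit is again bounded.
\end{proof}

\subsection{Non-transitive actions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) By Lemma~\ref{lem:level}(d), $\mu=(\Psi_*\lambda_M)|_X$ is an invariant Radon
measure with $\sigma(\mu)$ finite. We may assume that $\mu\neq0$. Choose a continuous
function $p>0$ on $X$ with $\int p\,d\mu=1$. By \cite[Thm.~1.1]{GS00}, a
quasi-invariant probability measure for a Borel action of a second countable locally
compact group on a standard Borel space is an integral of ergodic probability measures
with the same Radon--Nikodym cocycle. We apply this to $p\mu$ and divide by $p$.
This gives $\mu=\int\mu_\omega\,d\nu(\omega)$ with ergodic invariant Radon measures
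$\mu_\omega$ on $X$. By Lemma~\ref{lem:level}(c), almost every $\sigma(\mu_\omega)$ is
finite, and Proposition~\ref{prop:erg} proves (a).

(b) By \eqref{eq:coarea}, $\sigma_E(M)<\infty$ for all $E$ in a countable dense set.
Every orbit on which $H_x$ is non-constant takes one of these values at a non-critical
point, so (a) covers these orbits. The remaining orbits form an invariant linear
subspace of $\g^*$. On it, $f(H_x)\Psi_*\lambda_M$ is a finite invariant measure.
By the Compactness Theorem, almost all of these orbits are bounded, hence of Gibbs
type.

Now suppose that $\Psi(M)$ spans $\g^*$ and that $\mot_2(\R)$ is not a quotient of $\g$.
Then the cylinder type does not occur. Conull subsets of $M$ are dense, so there are
$\lambda_1,\dots,\lambda_k$ with $\bigcap_j\cO_{\lambda_j}^\perp=\{0\}$ such that each
$(\lambda_j,x)$ is of Gibbs or hyperboloid type.

In each quotient $\bar\g=\g/\cO_{\lambda_j}^\perp$, the element $\bar x$ has an open
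invariant convex neighborhood without affine lines. For the hyperboloid type, take the
product of an open half of the light cone with an invariant ball in $\fk$. For the
Gibbs type, say with $H_x$ coercive, take
$\{y\in\Omega_{\lambda_j}:Z(y)<Z(\bar x)+1\}$. Indeed, if $Z$ is bounded on a line
$y+\R v$, then $H_v=0$ almost everywhere on the orbit, so $v=0$ in $\bar\g$.
The intersection of the inverse images of these sets is an open invariant convex
neighborhood of $x$ without affine lines. Hence $\g$ is admissible.
\end{proof}

\begin{ex}\label{ex:quasi}
Let $M=(\R/2\pi\mathbb Z)^2\times\big(\R^2/\mathbb Z(\sqrt2,-1)\big)$, with the
symplectic form $\sum_j dp_j\wedge d\theta_j$. The functions
\[ H_d=p_1+\sqrt2\,p_2,\qquad
   H_b=\operatorname{Re}\big(b_1e^{i\theta_1}+b_2e^{i\theta_2}\big)\quad(b\in\C^2) \]
define a Hamiltonian action of a group $\C^2\rtimes\R$. The function $H_d$ is proper and
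has no critical points, so $M$ carries a microcanonical ensemble at every energy.
All pairs $(\Psi(m),d)$ are of non-periodic cylinder type. By Lemma~\ref{lem:exc}, none
of the orbits $\cO_{\Psi(m)}$ carries a microcanonical ensemble for $d$.

The cylindrical orbits of $\mot_2(\R)$, which is not admissible, show that the exception
in Theorem~\ref{thm:B}(b) is needed.
\end{ex}

\section{Realization of geometric temperatures}\label{sec:real}

In this section we prove Theorem~\ref{thm:C}. We first recall some notation and facts
from \cite{Ne00} and \cite[\S\S1, 4]{Ne26}.

An admissible Lie algebra has a compactly embedded Cartan subalgebra $\ft$, contained in
a unique maximal compactly embedded subalgebra $\fk$, with Weyl group $\mathcal W$.
We identify $\ft^*$ with $[\ft,\g]^\perp$. A positive system of roots is {\it adapted} if
its set $\Delta_p^+$ of non-compact roots is $\mathcal W$-invariant. The cone
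$C_{\max}\subseteq\ft$ is defined by $i\alpha\geq0$ for $\alpha\in\Delta_p^+$.
The cone $C_{\min}$ is the closed convex cone generated by the elements
$i[x_\alpha,x_\alpha^*]$, where $\alpha\in\Delta_p^+$, $x_\alpha\in\g_\C^\alpha$, and $*$ is
the antilinear map equal to $-1$ on $\g$. These elements are non-zero for
$x_\alpha\neq0$. We call an adapted system {\it admissible} if $C_{\min}$ is pointed and
contained in $C_{\max}$.

The cones $W_{\min}$ and $W_{\max}$ consist of the elements whose adjoint orbits project,
along $[\ft,\g]$, into $C_{\min}$ and $C_{\max}$, respectively. A star denotes the dual
cone. By \cite[Thm.~4.4]{Ne26},
\begin{equation}\label{eq:cones}
 W_{\max}^\circ=\Ad(G)C_{\max}^\circ,\qquad W_{\max}\cap\ft=C_{\max},\qquad
 x+C_{\min}\subseteq\overline{\operatorname{conv}}(\Ad(G)x)
\end{equation}
for $x\in C_{\max}^\circ$. In particular, different sets $\Delta_p^+$ give disjoint open
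cones $W_{\max}^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Geometric temperatures are convex and invariant, and the rest of the necessity is
\cite[Thm.~4.7]{Ne26}. Conversely, let $\Omega$ satisfy the conditions, and put
$\Omega_\ft=\Omega\cap\ft\subseteq C_{\max}^\circ$. This open convex set is
$\mathcal W$-invariant. By \eqref{eq:cones}, $\Omega=\Ad(G)\Omega_\ft$ and
$\Omega_\ft+C_{\min}\subseteq\Omega_\ft$.

\step{Step 1: A family of orbits.}
Let $U\subseteq\ft^*$ be the intersection of the interior of $C_{\min}^\star$ with an open
Weyl chamber of $\mathcal W$. It is a non-empty open convex cone. For $\lambda\in U$, we
have $\lambda(i[x_\alpha,x_\alpha^*])\neq0$ for every non-zero root vector $x_\alpha$.
So the stabilizer algebra of $\lambda$ is $\ft$.

The orbit $\cO_\lambda$ is closed \cite[Prop.~6.10]{Ne26}. The Duistermaat--Heckman
formula of \cite[Thm.~II.10]{Ne96}, in the form \cite[Cor.~6.13]{Ne26}, gives for
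$x\in C_{\max}^\circ$
\begin{equation}\label{eq:DH}
 \int e^{-H_x}\,d\mu_\lambda=\frac{v(\lambda)}{P(x)}\int_Ke^{-\lambda(kx)}\,dk,\qquad
 P(x)=\prod_{\alpha\in\Delta_p^+}(i\alpha(x))^{\dim\g_\C^\alpha}.
\end{equation}
Here $K$ is the compact adjoint group of $\fk$, and $v(\lambda)$ is the volume of
$K\lambda$. The function $v$ is a positive constant times a product of linear forms that
are positive on $U$. (The spanning hypothesis in the cited corollary is harmless, as the
ideal $\cO_\lambda^\perp\subseteq\ft$ is central.)

For regular $x\in C_{\max}^\circ$, the function $H_x$ on $\cO_\lambda$ is proper and bounded
below by Corollary~\ref{cor:gibbs}. Its critical points lie in $\ft^*$, and the linearized
flow at each of them is a rotation with no non-zero fixed vector. So $H_x$ is a Morse
function with even indices, and $\cO_\lambda$ is simply connected. Hence
$\cO_\lambda\cong G/T$ for the closed subgroup $T=\exp\ft$.

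\step{Step 2: The manifold.}
Choose a cocompact discrete subgroup $\Gamma$ of the connected abelian group $T$, and put
$M_0=(G/\Gamma)\times U$. Let $\vartheta$ be the left Maurer--Cartan form of $G$.
The $1$-form $\langle\lambda,\vartheta\rangle$ descends to $M_0$. Its differential is the sum
of the canonical pairing of $\ft^*$ with $\ft$ and, up to sign, the
Kirillov--Kostant--Souriau form on $\g/\ft$. With the appropriate sign, it makes $M_0$ a
Hamiltonian $G$-space with $\Psi(g\Gamma,\lambda)=g\lambda$, and
$\Psi_*\lambda_{M_0}=c\int_U\mu_\lambda\,d\lambda$.

Fix a euclidean norm on $\ft$. The function
\[ \psi(\lambda):=\sup_{y\in\Omega_\ft}\big(-\lambda(y)-\|y\|^2\big) \]
is finite and convex on $\ft^*$, hence continuous. Let $G$ act trivially on
$T^*\mathbb S^1$, and put
\[ M:=\{(g\Gamma,\lambda,\theta,p)\in M_0\times T^*\mathbb S^1:
   0<p<e^{-\psi(\lambda)}\}. \]
This is a connected Hamiltonian $G$-space, and $\Psi(M)=GU$ is open in $\g^*$.
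By \eqref{eq:DH}, its partition function on $C_{\max}^\circ$ is
\begin{equation}\label{eq:ZM}
 Z(x)=\frac{c}{P(x)}\int_Ue^{-\psi(\lambda)}v(\lambda)
   \int_Ke^{-\lambda(kx)}\,dk\,d\lambda.
\end{equation}

\step{Step 3: $Z$ is finite on $\Omega_\ft$.}
For $x\in\Omega_\ft$, balls of a fixed radius around the points $wx$, $w\in\mathcal W$, lie
in $\Omega_\ft$. So $\psi(\lambda)\geq-\min_w\lambda(wx)+\varepsilon\|\lambda\|-C$.
Kostant's Convexity Theorem gives $\lambda(kx)\geq\min_w\lambda(wx)$. The integrand in
\eqref{eq:ZM} is thus at most $Cv(\lambda)e^{-\varepsilon\|\lambda\|}$.

\step{Step 4: $Z$ is infinite on $C_{\max}^\circ\setminus\overline{\Omega_\ft}$.}
For $x$ in this set, choose $\lambda_0\in\ft^*$ with
\[ a:=\inf\lambda_0(\Omega_\ft)=\lambda_0(x)+2\delta,\qquad\delta>0. \]
Then $\lambda_0\in C_{\min}^\star$, because $\Omega_\ft+C_{\min}\subseteq\Omega_\ft$. Applying an
element of $\mathcal W$ to both $x$ and $\lambda_0$, we may assume that
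$\lambda_0\in\overline U$. Let $B\subseteq U$ be a compact ball. For $t\geq0$ and
$\lambda\in t\lambda_0+B\subseteq U$, we have
\[ \psi(\lambda)\leq-ta+C,\qquad v(\lambda)\geq c,\qquad
   \int_Ke^{-\lambda(kx)}\,dk\geq c\,e^{-t(\lambda_0(x)+\delta)}. \]
The last estimate comes from an identity neighborhood of $K$ on which
$\lambda_0(kx)\leq\lambda_0(x)+\delta$. Hence $Z(x)\geq ce^{t\delta}$ for all $t\geq0$.

\step{Step 5: Conclusion.}
Let $\Omega'$ be the geometric temperature of $M$. By Step~3 and invariance,
$\Omega\subseteq\Omega'$. By the necessity part, $\Omega'$ lies in one of the open maximal
cones. This cone contains $\Omega$, so it is our $W_{\max}^\circ$. By Step~4, the open set
$\Omega'\cap\ft$ lies between $\Omega_\ft$ and its closure, so it equals the open convex set
$\Omega_\ft$. Now \eqref{eq:cones} gives $\Omega'=\Omega$.
\end{proof}

\section{Perspectives}\label{sec:persp}

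Theorem~\ref{thm:A} decides when the density of states $E\mapsto\sigma_E(M)$ of a
homogeneous space is finite. We have not computed this function for the nilpotent and
mixed orbits of Gibbs type, and a closed formula for it would complement \eqref{eq:DH}.

One may also fix several conserved quantities instead of the energy alone. For a
compactly embedded subalgebra $\mathfrak h\subseteq\g$, this leads to the question of when a
fiber of the projection $\cO_\lambda\to\mathfrak h^*$ has finite volume.
Lemma~\ref{lem:slice} is still available in the semisimple case. However, if the
projection is a submersion along $\R_+e$, the factor $R$ lost in Step~1 of the proof of
Proposition~\ref{prop:ss} becomes $R^{\dim\mathfrak h}$, and at its critical points a
further argument is needed. We do not address this problem here.

\begin{thebibliography}{BDNP23}

\bibitem[BV80]{BV80} D.~Barbasch and D.~A.~Vogan,
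{\it The local structure of characters}, J. Funct. Anal. {\bf 37} (1980), 27--55.

\bibitem[BDNP23]{BDNP23} P.~Bieliavsky, V.~Dendoncker, G.~Neuttiens and
J.~Pierard de Maujouy, {\it Riemannian geometry of Gibbs cones associated to nilpotent
orbits of simple Lie groups}, in ``Geometric Science of Information'', Springer, 2023.

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy,
``Real Algebraic Geometry'', Springer, 1998.

\bibitem[Du82]{Du82} M.~Duflo, {\it Th\'eorie de Mackey pour les groupes de Lie
alg\'ebriques}, Acta Math. {\bf 149} (1982), 153--213.

\bibitem[GS00]{GS00} G.~Greschonig and K.~Schmidt, {\it Ergodic decomposition of
quasi-invariant probability measures}, Colloq. Math. {\bf 84/85} (2000), 495--514.

\bibitem[Ha12]{Ha12} B.~Harris, {\it Tempered representations and nilpotent orbits},
arXiv:1209.4123.

\bibitem[Ki62]{Ki62} A.~A.~Kirillov, {\it Unitary representations of nilpotent Lie
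groups}, Russian Math. Surveys {\bf 17}:4 (1962), 53--104.

\bibitem[Ko89]{Ko89} T.~Kobayashi, {\it Proper action on a homogeneous space of
reductive type}, Math. Ann. {\bf 285} (1989), 249--263.

\bibitem[Ko98]{Ko98} T.~Kobayashi, {\it Discrete decomposability of the restriction of
$A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups II},
Ann. of Math. {\bf 147} (1998), 709--729.

\bibitem[Mo55]{Mo55} G.~D.~Mostow, {\it On covariant fiberings of Klein spaces},
Amer. J. Math. {\bf 77} (1955), 247--278.

\bibitem[Ne96]{Ne96} K.-H.~Neeb, {\it A Duistermaat--Heckman formula for admissible
coadjoint orbits}, in ``Lie Theory and its Applications in Physics'',
World Scientific, 1996.

\bibitem[Ne00]{Ne00} K.-H.~Neeb, ``Holomorphy and Convexity in Lie Theory'',
de Gruyter, 2000.

\bibitem[Ne26]{Ne26} K.-H.~Neeb, {\it A classification of coadjoint orbits carrying
Gibbs ensembles}, arXiv:2601.04934.

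\bibitem[NP26]{NP26} G.~Neuttiens and J.~Pierard de Maujouy, {\it Nilpotent orbits of
classical Lie algebras stable under negation}, arXiv:2604.01427.

\bibitem[PW94]{PW94} E.~Prato and S.~Wu, {\it Duistermaat--Heckman measures in a
non-compact setting}, Compositio Math. {\bf 94} (1994), 113--128.

\bibitem[Rao72]{Rao72} R.~Ranga Rao, {\it Orbital integrals in reductive groups},
Ann. of Math. {\bf 96} (1972), 505--510.

\bibitem[So97]{So97} J.-M.~Souriau, ``Structure of Dynamical Systems'',
Birkh\"auser, 1997.

\end{thebibliography}
\end{document}
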